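\documentclass[notitlepage,onecolumn,11pt,a4paper,pre,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,listings}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\RTE}{\mathrm{RTE}}

\begin{document}

\title{Exact recurrence time entropy and Hurst exponent in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recurrence time entropy (RTE) and the Hurst exponent are the two chaotic
indicators of the \texttt{pynamicalsys} toolkit whose cost grows quadratically with
the length $N$ of the trajectory. In this paper, we show that both can be computed
faster, for every input and without approximation. For the supremum norm in fixed
dimension $d$, we obtain the whole histogram of recurrence times in
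$O(N^{2-1/k}\log^d N)$ operations, where $k=\lfloor d/2\rfloor+1$. For one- and
two-dimensional systems, a simpler method takes $O(N\log N)$ and $O(N^{3/2})$
operations, respectively, with linear memory. We then reduce clique detection to the
evaluation of the RTE. This shows that, under the combinatorial clique hypothesis,
the exponent $2-1/k$ is optimal among combinatorial algorithms in every dimension.
In the plane, we go below this exponent with an algebraic algorithm that takes
$O(N^{1.499})$ operations. Lastly, we compute the rescaled ranges of all window
lengths, and hence the Hurst exponent, in $O(N\log^2N)$ operations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In 1890, Poincar\'e proved that almost every state of a bounded conservative system
returns arbitrarily close to itself~\cite{Poincare}. His theorem does not say how
long the return takes. Kac later determined the mean return time~\cite{Kac}, and
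Slater showed that a rotation of the circle has at most three return times to an
interval~\cite{Slater}. Chaotic orbits, in contrast, typically have many. The
distribution of return times thus carries a signature of the dynamics, and the
recurrence plot (RP) of Eckmann \textit{et al.}~\cite{Eckmann} made it accessible
from a single trajectory~\cite{MarwanReview}.

The Shannon entropy of this distribution is known as the recurrence time entropy
(RTE)~\cite{Little,Kraemer}. It has been used to detect voice
disorders~\cite{Little}, sticky orbits of area-preserving maps~\cite{Sales2023}, and
weak chaos in Hamiltonian flows~\cite{Sales2026}. The Hurst exponent, which comes
from hydrology~\cite{Hurst}, has also been applied to stickiness~\cite{Borin}. Sales
\textit{et al.}~\cite{pynamicalsys} collected these and several other indicators in
the \texttt{pynamicalsys} toolkit, and accelerated them by compilation. However,
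compilation only changes constant factors. The Lyapunov exponents, the alignment
indexes, and the weighted Birkhoff averages of the toolkit take $O(N)$ operations on
a trajectory of length $N$, whereas its RTE and Hurst exponent take order $N^2$.

The quadratic cost of recurrence analysis has received considerable attention.
Parallel implementations distribute the $N^2$ comparisons among many
processors~\cite{Rawald,Panis}. Schultz \textit{et al.}~\cite{Schultz} compute
measures based on diagonal lines in $O(N\log N)$ operations, exactly for a zero
threshold and approximately otherwise. Most recently, Marwan~\cite{Marwan2026}
obtained line histograms without storing the RP, and accelerated them further by
random sampling. Each of these methods either has quadratic worst-case cost or gives
up exactness at positive thresholds. We know of no earlier exact algorithm for the
RTE with a worst-case exponent below two.

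In this paper, we give such algorithms in every fixed dimension for the supremum
norm, which is the default of the toolkit. We also show that their exponent is that
of clique detection, and that algebraic methods lower it further in the plane.
Table~\ref{tab:results} summarizes the results. All algorithms are deterministic,
and none of them assumes anything about the dynamics. The results are theoretical,
and we report no implementation or timings.

\begin{table}[h]
\caption{Worst-case number of operations for a trajectory of length $N$ in
$\mathbb{R}^d$, with $k=\lfloor d/2\rfloor+1$. Direct evaluation takes order $N^2$ in
every row. By Theorem~\ref{thm:clique}, a combinatorial algorithm for the RTE with an
exponent below $2-1/k$ would refute the combinatorial clique hypothesis.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Indicator & Operations & Result\\
\midrule
RTE, $d=1$ & $O(N\log N)$ & Theorem~\ref{thm:tree}\\
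RTE, $d=2$ & $O(N^{3/2})$ & Theorem~\ref{thm:tree}\\
RTE, any fixed $d$ & $O(N^{2-1/k}\log^dN)$ & Theorem~\ref{thm:main}\\
RTE, $d=2$, with fast matrix products & $O(N^{1.499})$ & Theorem~\ref{thm:algebraic}\\
Hurst exponent & $O(N\log^2N)$ & Theorem~\ref{thm:hurst}\\
\bottomrule
\end{tabular}
\end{table}

The paper is arranged in the following way. Section~\ref{sec:basic} fixes the
definitions. In Sec.~\ref{sec:rte}, we derive the combinatorial algorithms for the
RTE, and in Sec.~\ref{sec:cliques}, we relate their exponent to clique detection.
Section~\ref{sec:algebraic} contains the algebraic algorithm, Sec.~\ref{sec:hurst}
treats the Hurst exponent, and Sec.~\ref{sec:concl} discusses what remains open.

\section{Basic definitions and conventions}
\label{sec:basic}

Given states $\x_1,\ldots,\x_N\in\mathbb{R}^d$ and a threshold $\epsilon\geq0$, the
recurrence matrix has $R_{ij}=1$ (black) if $\|\x_i-\x_j\|_\infty\leq\epsilon$ and
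$R_{ij}=0$ (white) otherwise. We say that column $i$ has a \emph{visit} at time $j$
when $R_{ij}=1$. Two consecutive visits $j<t$ enclose a white vertical line of length
$\ell=t-j-1$. Let $P(\ell)$ be the number of such lines in all columns. As in
Ref.~\cite{pynamicalsys}, lines cut by the border of the RP are not counted. Then
\begin{equation}
\label{eq:rte}
\RTE=-\sum_{\ell\geq1}\frac{P(\ell)}{\mathcal N}\log\frac{P(\ell)}{\mathcal N},
\qquad \mathcal N=\sum_{\ell\geq1}P(\ell).
\end{equation}
Our algorithms return the whole histogram $P$, from which the RTE with any minimum
line length follows in $O(N)$ operations. Contributions to $P(0)$ are discarded. We
count arithmetic operations and comparisons, on real numbers and on integers of
$O(\log N)$ bits, at unit cost. Implied constants may depend on $d$.

Let us now put the problem in geometric form. Let $B_j$ be the closed axis-parallel
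cube with center $\mathbf c_j=\x_j+j\eta^2(1,\ldots,1)$ and half side
$\rho=\epsilon+\eta$. For all sufficiently small $\eta>0$, we have $\x_i\in B_j$
exactly when $R_{ij}=1$. Moreover, on each axis, the $2N$ coordinates of the facets
differ from each other and from the coordinates of the states. No numerical value of
$\eta$ is needed, since polynomials in $\eta$ can be compared lexicographically. For
$j<t$, define
\begin{equation}
\label{eq:psi}
\psi_{j,t}=\one_{B_j}\one_{B_t}\prod_{j<m<t}(1-\one_{B_m}),
\qquad\text{so that}\qquad
P(\ell)=\sum_{t-j-1=\ell}\ \sum_{i}\psi_{j,t}(\x_i).
\end{equation}
Equation~\eqref{eq:psi} is additive over the columns $i$. We may therefore split the
states into subsets and treat each subset separately, with the same cubes.

Our basic data structure is the range tree~\cite{Bentley1980,Willard}. For $\nu$
points in $\mathbb{R}^d$, it uses $O(\nu\log^{d-1}\nu)$ memory and is built in
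$O(\nu\log^d\nu)$ operations. It returns the number of points in a box, or the
minimum or maximum of values attached to them, in $O(\log^d\nu)$ operations. Its
dynamic version inserts or deletes a point in $O(\log^d\nu)$ amortized operations,
and lists the $r$ points of a box in $O(\log^d\nu+r)$ operations.

\section{Recurrence time entropy}
\label{sec:rte}

Suppose that we paint the cubes $B_1,B_2,\ldots$ one after the other, each with its
own color. Before step $t$, the color of a state is the time of its last visit. The
step adds to $P(t-j-1)$ the number of states of color $j$ that it covers. The task is
to count these states in large groups. We do so in two ways: (i) with a tree built on
the states, and (ii) with the corners of the colored regions.

\subsection{One- and two-dimensional systems}
\label{subsec:tree}

The k-d tree of Bentley~\cite{Bentley1975} splits a set of $\nu$ states into halves
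at the median of one coordinate, cycling through the coordinates until single states
remain. Each node stores its number of states and their bounding box. We attach
labels to some of the nodes and maintain the following property. Every path from the
root to a leaf contains exactly one label, and this label is the color of the leaf.
Initially, the root has the label $0$, which means that there has been no visit. The
cube $B_t$ is painted by calling the following procedure on the root:
\begin{lstlisting}
paint(node, t):
    if the box of node is disjoint from B_t: return
    if the box of node is contained in B_t:
        descend from node, stopping at each labelled node u:
            if label(u) > 0: P[t - label(u) - 1] += size(u)
            erase label(u)
        label(node) = t
    else:
        if node has a label: move it to both children
        paint(left child, t); paint(right child, t)
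\end{lstlisting}
When line 4 is reached, the labels above the node have been moved down. Hence the
labelled nodes of its subtree partition its states, and each of these states
contributes once, with the correct length. The property of the labels is preserved.

Let us count the operations. A node reaches line 9 only if the hyperplane of a facet
of $B_t$ has states of that node on both sides. If the node is split along the axis
orthogonal to this hyperplane, at most one child has the same property. For $d=1$,
such nodes thus form a path of length $O(\log\nu)$. For $d=2$, at most two of the
four grandchildren of a node have the property, so there are $O(\sqrt\nu)$ such
nodes. The same bounds hold for the number of calls and of labels created in one
step. A descent that erases $r$ labels passes through $2r-1$ nodes, and we charge its
cost to the creation of those labels. Therefore, $\nu$ states and $\mu$ cubes require
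\begin{equation}
\label{eq:treecost}
O\big((\nu+\mu)\log\nu\big)\quad(d=1),\qquad
O\big(\nu\log\nu+\mu\sqrt\nu\big)\quad(d=2)
\end{equation}
operations. Taking $\nu=\mu=N$, we have proved the following.

\begin{theorem}
\label{thm:tree}
The histogram $P$ can be computed with $O(N)$ memory, in $O(N\log N)$ operations for
$d=1$ and in $O(N^{3/2})$ operations for $d=2$.
\end{theorem}

For $d=2$, this also covers the Manhattan norm, which the change of variables
$(x,y)\mapsto(x+y,x-y)$ turns into the supremum norm. For the finite-time RTE of a
planar map, with windows of size $n$, the total cost drops from order $Nn$ to
$O(N\sqrt n)$.

\subsection{Higher-dimensional systems}
\label{subsec:corners}

In dimension $d$, the tree above gives the exponent $2-1/d$. For $d\geq3$, we do
better by describing each colored region through its corners. Such vertex
representations are known in computer graphics and in
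verification~\cite{Esperanca,Bournez}. What makes them efficient here is that a new
cube can be processed using only the corners that it destroys.

Let $f$ be a finite linear combination of indicator functions of boxes. We evaluate
$f$ only away from the hyperplanes of the facets, which is where the states lie. Its
\emph{corner weight} at a point $v$ is
\begin{equation}
\label{eq:weight}
\partial f(v)=\sum_{\tau\in\{-1,1\}^d}\tau_1\cdots\tau_d\,
\lim_{h\downarrow0}f(v+h\tau).
\end{equation}
The weight vanishes if $f$ is independent of one coordinate near $v$. For a single
box, it is supported on the $2^d$ corners, with one factor $-1$ for each upper
endpoint. For $\sigma\in\{-1,1\}^d$, let $\langle\sigma\rangle=\prod_s(-\sigma_s)$,
and write $v\succ p$ when $\sigma_s(v_s-p_s)>0$ for all $s$. Then
\begin{equation}
\label{eq:inverse}
f(p)=\langle\sigma\rangle\sum_{v\succ p}\partial f(v).
\end{equation}
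Indeed, this is immediate for an interval, both sides factorize for a box, and both
sides are linear in $f$. Now consider the open orthant $O=\{p:p\succ q\}$, and let
$[q,v]$ be the box with opposite corners $q$ and $v$. The conditions $v\succ p\succ q$
mean that $v\in O$ and that $p$ is inside $[q,v]$. Hence
\begin{equation}
\label{eq:orthant}
f\,\one_O=\langle\sigma\rangle\sum_{v\in O}\partial f(v)\,\one_{[q,v]}.
\end{equation}

We apply this identity within a block of $L$ consecutive times, which we number
$1,\ldots,L$. The region of color $j$ after step $t\geq j$ has the indicator function
\begin{equation}
\varphi_{j,t}=\one_{B_j}\prod_{j<m\leq t}(1-\one_{B_m}).
\end{equation}
For $j<t$, we have $\psi_{j,t}=\varphi_{j,t-1}\one_{B_t}$ and
$\varphi_{j,t}=\varphi_{j,t-1}-\psi_{j,t}$. Set
\begin{equation}
\label{eq:sigmaq}
\sigma_s=\operatorname{sign}(c_{t,s}-c_{j,s}),\qquad q_s=c_{t,s}-\sigma_s\rho .
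\end{equation}
Since the cubes are congruent, the interior of $B_t$ and the orthant $O$ have the
same intersection with $B_j$. Both $\varphi_{j,t-1}$ and its corner weights are
supported in $B_j$, so Eq.~\eqref{eq:orthant} gives
\begin{equation}
\label{eq:boxes}
\psi_{j,t}=\langle\sigma\rangle\sum_{v\in\operatorname{int}B_t}
\partial\varphi_{j,t-1}(v)\,\one_{[q,v]}.
\end{equation}

The algorithm follows from Eq.~\eqref{eq:boxes}. Before step $t$, a dynamic range
tree holds one record $(v,j,w)$, located at $v$, for each nonzero weight
$w=\partial\varphi_{j,t-1}(v)$. Step $t$ has three parts.
\begin{enumerate}
\item[(i)] List the records with $v\in\operatorname{int}B_t$.
\item[(ii)] For each of them, find $\sigma$ and $q$ from Eq.~\eqref{eq:sigmaq}. Add to
$P(t-j-1)$ the number of states in $[q,v]$, multiplied by $\langle\sigma\rangle w$.
Subtract the corner weights of $\langle\sigma\rangle w\one_{[q,v]}$ from the records
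of color $j$, deleting those that become zero.
\item[(iii)] Insert the $2^d$ corner weights of $B_t$, with color $t$.
\end{enumerate}
By Eq.~\eqref{eq:boxes}, this adds $\sum_i\psi_{j,t}(\x_i)$ to $P(t-j-1)$ for every
$j<t$, and leaves the records of the functions $\varphi_{j,t}$. Using a static range
tree on the states, the cost is $O(\log^dN)$ per step and per listed record.

It remains to bound the number of listed records. We use the following theorem of
Boissonnat \textit{et al.}~\cite{BSTY}: \emph{for fixed $D\geq2$, the union of $L$
congruent axis-parallel cubes in $\mathbb{R}^D$ has $O(L^{\lfloor D/2\rfloor})$
vertices.} Our cubes will be in general position, and a vertex is then a point that
lies on $D$ mutually orthogonal facets and in the interior of no cube. The idea is to
treat the two ends of a time window as extra coordinates. With $\Lambda=L+1/2$, let
\begin{equation}
C_m=B_m\times[m-\Lambda,m]\times[m,m+\Lambda]\subset\mathbb{R}^{d+2},
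\qquad m=1,\ldots,L.
\end{equation}
After a rescaling of the last two axes, these are congruent cubes, and no two of
their facets share a hyperplane. Let $u$ be the indicator function of their union.
For $a,b\in(1/2,L+1/2)$, we have $u(p,a,b)=1$ exactly when $p\in B_m$ for some $m$
with $a\leq m\leq b$. Thus, for integers $j<t$, the mixed difference of $u$ in the
last two coordinates at $(j,t)$ is
\begin{equation}
u_{j+1,t}-u_{j,t}-u_{j+1,t-1}+u_{j,t-1},
\end{equation}
where $u_{a,b}$ is the indicator function of $\bigcup_{a\leq m\leq b}B_m$. This
expression vanishes on every $B_m$ with $j<m<t$, and it equals
$\one_{B_j}\one_{B_t}$ elsewhere. It is therefore $\psi_{j,t}$, and
\begin{equation}
\label{eq:lift}
\partial u(v,j,t)=\partial\psi_{j,t}(v).
\end{equation}

Suppose that the record $(v,j,w)$ is listed at step $t$. The function
$\varphi_{j,t}$ vanishes near $v$, so $\partial\psi_{j,t}(v)=w\neq0$. By
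Eq.~\eqref{eq:lift}, $u$ depends on every coordinate near $(v,j,t)$. This point must
then lie on a facet orthogonal to each axis and in the interior of no $C_m$, i.e., it
is a vertex of the union. Different listings give different vertices, so there are
$O(L^{\lfloor(d+2)/2\rfloor})=O(L^k)$ listings. Consequently, all lines enclosed by
two visits in the same block are counted in
\begin{equation}
\label{eq:blockcost}
O(L^k\log^dN)
\end{equation}
operations per block, and only $O(L^k)$ records are ever created in a block.

The other lines are few, because a column has at most one of them for each boundary
between blocks. The scarcity of long gaps has also been exploited in string
indexing~\cite{Bille}. For each block, we build a range tree on its centers
$\mathbf c_j$. A minimum and a maximum query then give the first and the last visit
of each column in the block. Keeping the latest visit of each column from the earlier
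blocks, we count the remaining lines in $O(N\log^dN)$ operations per block. With
$L=\lceil N^{1/k}\rceil$, the two costs agree and there are $O(N^{1-1/k})$ blocks. We
have thus proved our main result.

\begin{theorem}
\label{thm:main}
Let $d\geq1$ be fixed and $k=\lfloor d/2\rfloor+1$. For every time series and every
threshold, the histogram $P$ and the RTE can be computed exactly in
$O(N^{2-1/k}\log^dN)$ operations, with $O(N\log^{d-1}N)$ memory.
\end{theorem}

For instance, a three-dimensional flow has the same exponent $3/2$ as a planar map,
and the four-dimensional symplectic map of Ref.~\cite{pynamicalsys} has the exponent
$5/3$.

\section{Cliques: the origin of the exponent}
\label{sec:cliques}

A $c$-clique of a graph is a set of $c$ pairwise adjacent vertices. The combinatorial
clique hypothesis states that, for fixed $c\geq3$ and $\delta>0$, no combinatorial
algorithm detects a $c$-clique in a graph with $n$ vertices in $O(n^{c-\delta})$
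operations (see, e.g., Ref.~\cite{Abboud}). The word ``combinatorial'' is informal.
It excludes fast matrix multiplication and its relatives, which Sec.~\ref{sec:rte}
does not use. Several hypotheses about unrestricted algorithms were refuted in
2026~\cite{AlmanVW,BG}, but the combinatorial savings known to us are
subpolynomial~\cite{Cui}. The reduction below does not depend on any hypothesis.
Like earlier reductions to range and dynamic problems~\cite{Duraj,JinXu}, it passes
through queries by product sets. The difficulty in our case is that a single number,
the RTE, has to reveal the answer.

Let $k\geq2$ and $[n]=\{1,\ldots,n\}$. Consider a nonempty set $A\subseteq[n]^k$ and
$Q\geq1$ product sets $U^r=U^r_1\times\cdots\times U^r_k\subseteq[n]^k$. We want to
decide whether
\begin{equation}
T=\sum_{r=1}^{Q}|A\cap U^r|
\end{equation}
is zero. We construct two time series in $\mathbb{R}^{2k-2}$, with threshold
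$\epsilon=2n+1$. They consist of \emph{data states} and \emph{probes}, given by
\begin{equation}
\begin{aligned}
\mathbf p(a)&=(a_1,a_2,a_3,-a_3,\ldots,a_k,-a_k),&&a\in A,\\
\mathbf y(q)&=q+\epsilon(1,\ldots,1),&&q\in[-n,n+1]^{2k-2}.
\end{aligned}
\end{equation}
Any two data states are recurrent, and so are any two probes. The probe
$\mathbf y(q)$ is recurrent with $\mathbf p(a)$ exactly when $q\leq\mathbf p(a)$ in
every coordinate. We use two kinds of probes, in which all unspecified coordinates of
$q$ equal $-n$. For $s=1,2$ and $c\in[n+1]$, the probe $H_s(c)$ has $q_s=c$, and it
is recurrent with $\mathbf p(a)$ when $a_s\geq c$. For $s\geq3$ and $c\in[n]$, the
probe $G_s(c)$ has $(c,-c)$ in the positions of $(a_s,-a_s)$, and it is recurrent with
$\mathbf p(a)$ when $a_s=c$. In particular, $F=H_1(1)$ is recurrent with all data
states, and $E=H_1(n+1)$ with none.

Given $\alpha:[n]\to\{0,1\}$, the \emph{ramp} of $\alpha$ in direction
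$s\in\{1,2\}$ is the concatenation of the triples
\begin{equation}
H_s(c),\ H_s(c),\ H_s\big(c+\alpha(c)\big),\qquad c=1,\ldots,n.
\end{equation}
In the column of $\mathbf p(a)$, it appears as a nonempty black run followed by
$3(n-a_s)+\alpha(a_s)$ white entries. The \emph{mask} of $U^r$ begins and ends with
$3n$ copies of $E$. In between, for each $s=3,\ldots,k$ and $c\in[n]$, it contains
$G_s(c)$ if $c\notin U^r_s$, and $E$ otherwise. Its length is $M=(k+4)n$. A
\emph{round} $(\alpha,\beta)$ consists of the ramp of $\alpha$ in direction 1, the
mask, and the reversed ramp of $\beta$ in direction 2. Every round begins and ends
with a probe that is recurrent with all data states, so no line crosses its ends.

For each $r$, let $u$ and $v$ be the indicator functions of $U^r_1$ and $U^r_2$, and
form the four rounds
\begin{equation}
\label{eq:rounds}
(u,v),\qquad(1-u,0),\qquad(0,1-v),\qquad(1,0).
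\end{equation}
The series $X$ first lists the data states, each between two copies of $F$, and then
lists these $4Q$ rounds. The series $X'$ is built in the same way, with $u$ replaced
by zero for every $r$. Both have length
\begin{equation}
\label{eq:length}
N=2|A|+1+4(k+10)nQ.
\end{equation}
At every $c$, the four rounds give $\alpha(c)$ the values $0,0,1,1$ and give
$\beta(c)$ the values $0,0,0,1$, in some order. Hence $X$ and $X'$ contain the same
probes with the same multiplicities.

Let us compare the two histograms. The column of a probe has only lines of length
one, one for each data state that is not recurrent with it. These columns thus
contribute equally to both histograms. The column of $\mathbf p(a)$ has lines only
inside the rounds. For a given $r$, there are two cases.

Suppose first that $a_s\notin U^r_s$ for some $s\geq3$. The mask then has a black
entry, and every line of the round is shorter than $3n+3n+(k-2)n=M$. The length of
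the first line is $\alpha(a_1)$ plus a constant, the length of the last one is
$\beta(a_2)$ plus a constant, and the other lines depend only on $a$ and the mask.
The constants are the same in all four rounds and in both series. Summed over the
four rounds, the contributions to the two histograms are again equal.

Suppose now that $a_s\in U^r_s$ for all $s\geq3$. Each round then has a single line,
of length
\begin{equation}
M+3e+\alpha(a_1)+\beta(a_2),\qquad e=2n-a_1-a_2.
\end{equation}
By Eq.~\eqref{eq:rounds}, the four values of $\alpha(a_1)+\beta(a_2)$ are $0,0,1,2$
if $u(a_1)=v(a_2)=1$, and $0,1,1,1$ otherwise. Let $m_e$ be the number of pairs
$(r,a)$ in this second case with a given $e$, and let $T_e\leq m_e$ be the number of
those with $a\in U^r$. At the lengths $M+3e$, $M+3e+1$, and $M+3e+2$, the histograms
are
\begin{equation}
\label{eq:triples}
(m_e+T_e,\ 3m_e-2T_e,\ T_e)\ \text{ for } X,\qquad (m_e,\ 3m_e,\ 0)\ \text{ for }X'.
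\end{equation}
They agree at all other lengths, and they have the same total $\mathcal N\leq N^2/2$.

With $\chi(z)=-z\log z$, Eq.~\eqref{eq:rte} reads
$\RTE=\log\mathcal N+\mathcal N^{-1}\sum_\ell\chi(P(\ell))$. The function
$\chi(m+z)+\chi(3m-2z)+\chi(z)$ is concave on $[0,m]$, and its value at $z=m$ exceeds
its value at $z=0$ by $m\log(27/4)$. Its increase on $[0,z]$ is therefore at least
$z\log(27/4)$. Since $\sum_eT_e=T$, we obtain
\begin{equation}
\label{eq:gap}
\RTE(X)-\RTE(X')\geq\frac{T\log(27/4)}{\mathcal N}\geq\frac{3T}{N^2},
\end{equation}
and the difference is zero when $T=0$. Two evaluations of the RTE, each with an error
of at most $1/(2N^2)$, thus decide whether $T=0$.

Finally, consider a graph with vertex set $[n]$. Let $A$ be the set of its ordered
$k$-cliques. For each ordered $(k-1)$-clique, form one product set whose $k$ factors
all equal the common neighborhood of that clique. If there is no $k$-clique, there is
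nothing to decide. Otherwise, $T$ is the number of ordered $(2k-1)$-cliques. By
Eq.~\eqref{eq:length}, $N=O(n^k)$, and both series are built in $O(n^k)$ operations.
For odd $d=2k-1$, we append a zero coordinate. This proves the following.

\begin{theorem}
\label{thm:clique}
Let $d\geq2$, $k=\lfloor d/2\rfloor+1$, and $\theta\geq1$. Suppose that the RTE of
integer time series in $\mathbb{R}^d$ can be computed with an error of at most
$1/(2N^2)$ in $O(N^\theta)$ operations. Then $(2k-1)$-cliques can be detected in
$O(n^{k\theta})$ operations, through a combinatorial reduction. Under the
combinatorial clique hypothesis, every combinatorial algorithm has
$\theta\geq2-1/k$.
\end{theorem}

In particular, an almost linear algorithm of any kind for planar series would detect
triangles in $n^{2+o(1)}$ operations.

\section{Algebraic acceleration in the plane}
\label{sec:algebraic}

Theorem~\ref{thm:clique} leaves room for algebraic methods. To use it, we need a very
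recent result of Bringmann and Gorbachev~\cite[Theorem 1.1]{BG}. Let $X$, $Y$, and
$Z$ be arrays of integers that fit in a machine word. \emph{If $i$, $j$, and $m$ take
$K$ values each and $\lambda$ takes at most $K^{1/15}$ values, then all the sums}
\begin{equation}
\label{eq:threewise}
\sum_{\lambda}X[i,j,\lambda]\,Y[i,m,\lambda]\,Z[j,m,\lambda]
\end{equation}
\emph{can be computed in $K^{3+o(1)}$ operations.} We show that most of the work for
$d=2$ can be brought to this form. Grouping slowly varying entries and encoding their
variation in polynomials of low degree is an idea familiar from min-plus
products~\cite{BGSV}.

We assume that $N$ is large, and set $h=\lceil N^{1/994}\rceil$ and
\begin{equation}
\label{eq:parameters}
L=h^{496},\quad G=h^{498},\quad w=h^8,\quad K=h^{240},\quad\Delta=h^{12}.
\end{equation}
These parameters satisfy $N\leq GL=O(N)$, $G=h^2L$, $(wK)^2=L$, and $w^2=K^{1/15}$.
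Every step below takes at most $LN^{1+o(1)}$ operations.

\subsection{Reduction to a weighted grid}

We first cover the abscissas of the states by disjoint closed intervals of length
$\epsilon$, starting each interval at the smallest abscissa not yet covered. We do
the same for the ordinates. This defines vertical and horizontal \emph{strips}, whose
intersections we call \emph{cells}. Each square $B_j$ meets $O(1)$ cells. For every
cell with at most $L^2$ states, we apply Sec.~\ref{subsec:tree} to its states and to
the squares that meet it. By Eq.~\eqref{eq:treecost}, the total cost is $O(NL)$.
From now on, we keep only the states of the other cells, but all the squares. There
are fewer than $h^2$ such cells, because $N\leq h^2L^2$.

Next, we cut the time axis into at most $G$ blocks of length at most $L$. By
Eq.~\eqref{eq:blockcost}, the lines inside the blocks are counted in
$O(NL\log^2N)$ operations. We arrange the blocks as the leaves of a balanced binary
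tree. Each of its fewer than $G$ inner nodes is a time interval $I$, with an earlier
part $I^-$ and a later part $I^+$, and $\sum_I|I|=O(N\log N)$. Let $m$ be the last
time of $I^-$, and define
\begin{equation}
\begin{aligned}
f_I^-(p)&=\min\{m-j:\ j\in I^-,\ p\in B_j\},\\
f_I^+(p)&=\min\{t-m-1:\ t\in I^+,\ p\in B_t\},
\end{aligned}
\qquad\quad F_I=f_I^-+f_I^+,
\end{equation}
where an empty minimum has the value $|I|$. Each remaining line joins $I^-$ to $I^+$
for exactly one $I$. Column $i$ has such a line precisely when
$1\leq F_I(\x_i)<|I|$, and the length is then $F_I(\x_i)$. To \emph{count} a value of
$F_I$ with a given weight means to add this weight to the corresponding entry of $P$,
provided that the value is in this range. Each evaluation of $F_I$ takes
$O(\log^2N)$ operations with range trees on $I^-$ and $I^+$.

We now move the states to a grid. We sort them by abscissa and divide them into $G$
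consecutive \emph{slabs} of at most $L$ states each, with any empty slabs at the end.
Let $\xi_a$ be the smallest abscissa in slab $a$, or the largest abscissa of all if
the slab is empty. The ordinates give slabs and numbers $\zeta_b$ in the same way. A
state in slabs $a$ and $b$ is moved to $(\xi_a,\zeta_b)$, and $W_{ab}$ is the number
of states moved from that pair of slabs.

The move can change $F_I$ only if one of the $4|I|$ lines containing the sides of the
squares of $I$ passes through one of the two slabs of the state. Each line passes
through at most one slab, so this concerns at most $4|I|L$ states. For each of them,
we count the true value of $F_I$ with weight $1$ and the value after the move with
weight $-1$. The total cost is $LN^{1+o(1)}$. It remains to count
\begin{equation}
F_I[a,b]=F_I(\xi_a,\zeta_b)\quad\text{with weight }W_{ab},
\qquad\text{for all } I \text{ and all } a,b\in[G].
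\end{equation}

Two properties of $F_I$ make this possible. The first is that \emph{its corner
weights are supported on a set $V_I$ of $O(|I|)$ points, which can be found in
$O(|I|\log^3N)$ operations.} It suffices to consider $f_I^-$, since $f_I^+$ is the
same with time reversed. Call a point on a side of a square \emph{visible} if it is
not in the interior of a later square of $I^-$. A congruent square covers an initial
or a final part of a side, or misses it. Thus the visible part of a side is a segment
or is empty. Its ends are found by two range queries on the centers and times of the
squares. We put these ends and all corners of squares in $V_I$.

To check the claim, suppose that $\partial f_I^-(v)\neq0$ and that $v$ is not a
corner. Then $v$ lies on one vertical and one horizontal side, which belong to two
squares $B_j$ and $B_t$ with $j<t$. If $v$ were in the interior of a square later than
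$B_j$, the function $f_I^-$ would not depend on $B_j$ near $v$, and its weight would
vanish. Hence $v$ is a visible point of the side of $B_j$. This side enters the
interior of $B_t$ at $v$, so $v$ is an end of its visible part, as claimed.

The second property is that \emph{the total variation of $F_I[a,b]$ along any row or
column of the grid is at most $6h^2|I|$.} Consider a horizontal line inside one
vertical strip. The squares are wider than the strip, so each covers an initial or a
final part of this line, or misses it. Each $f_I^\pm$ is therefore the minimum of a
nondecreasing and a nonincreasing function with values in $[0,|I|]$. It follows that
$F_I$ varies by at most $4|I|$ within the strip, and by at most $2|I|$ from one strip
to the next. The numbers $\xi_a$ lie in fewer than $h^2$ strips, which proves the
bound for rows. Columns are analogous.

\subsection{Three-wise products}

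We divide the index set $[G]^2$ into square \emph{tiles} of side $wK$. A tile is
\emph{exceptional} for $I$ if the rectangle spanned by its grid points contains a
point of $V_I$. There are $O(|I|)$ such tiles, each with $(wK)^2=L$ entries. We count
these entries one by one, at a total cost of $LN^{1+o(1)}$.

Consider any other tile, with first indices $a_0$ and $b_0$. By
Eq.~\eqref{eq:inverse}, applied to $F_I-2|I|$, the alternating sum of $F_I$ over the
corners of a rectangle is the sum of the corner weights inside it. Hence, on this
tile,
\begin{equation}
\label{eq:separable}
F_I[a,b]=\alpha_I(a)+\beta_I(b),\qquad
\alpha_I(a)=F_I[a,b_0],\quad\beta_I(b)=F_I[a_0,b]-F_I[a_0,b_0].
\end{equation}
Tabulating $\alpha_I$ and $\beta_I$ for all $I$ and all tiles takes
$O(G^3/(wK))=O(NL)$ evaluations.

We divide each side of the tile into $K$ \emph{groups} of $w$ consecutive indices. A
group is \emph{steep} for $I$ if $\alpha_I$, or $\beta_I$ on the other side, varies by
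more than $\Delta$ on it. We count directly, once each, the entries that have an
index in a steep group. All tiles in a row of tiles share the same $b_0$. By the
second property, they have at most $6h^2|I|/\Delta$ steep groups of indices $a$ in
total. There are $G/(wK)$ rows of tiles, and each steep group accounts for $w^2K$
entries. Including the indices $b$, the number of entries is at most
\begin{equation}
2\sum_I\frac{G}{wK}\cdot\frac{6h^2|I|}{\Delta}\cdot w^2K
=12L\sum_I|I|=O(NL\log N).
\end{equation}

For two groups $A$ and $B$ that are not steep, let
$\tilde\alpha_I(a)=\alpha_I(a)-\min_A\alpha_I$ and
$\tilde\beta_I(b)=\beta_I(b)-\min_B\beta_I$, and define
\begin{equation}
\label{eq:poly}
\Gamma_{I,A,B}(z)=\sum_{a\in A}\sum_{b\in B}
z^{\tilde\alpha_I(a)}\,z^{\tilde\beta_I(b)}\,W_{ab}.
\end{equation}
The coefficient of $z^e$ is the weight with which we must count the value
$e+\min_A\alpha_I+\min_B\beta_I$. The degree is at most $2\Delta$, and the
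coefficients are integers in $[0,N]$. The polynomial is thus determined by its values
at $z=1,\ldots,2\Delta+1$ modulo a prime between $N+1$ and $2N$.

Now fix a tile, one of these values of $z$, and a batch of at most $K$ intervals $I$.
Let $\lambda\in[w]^2$ be the position of $(a,b)$ inside $A\times B$. The three factors
in Eq.~\eqref{eq:poly} depend only on $(I,A,\lambda)$, $(I,B,\lambda)$, and
$(A,B,\lambda)$, respectively. We reduce them modulo the prime, and replace by zero
those that belong to an exceptional tile or a steep group. The sums then have the form
of Eq.~\eqref{eq:threewise}, with $w^2=K^{1/15}$ values of $\lambda$. Summing over
batches, tiles, and values of $z$, their cost is
\begin{equation}
\frac{G}{K}\left(\frac{G}{wK}\right)^2(2\Delta+1)\,K^{3+o(1)}
=\frac{G^3\Delta}{w^2}\,N^{o(1)}=h^{1490}N^{o(1)}=LN^{1+o(1)}.
\end{equation}
Each of the $O(G^3/w^2)$ polynomials is recovered by fast interpolation in
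$\Delta N^{o(1)}$ operations~\cite[Chap.~10]{GG}, and its coefficients are then
counted. This has the same total cost. Every entry has now been counted exactly once.
Since $L=O(N^{1/2-1/994})$, we have proved the following.

\begin{theorem}
\label{thm:algebraic}
For $d=2$, the histogram $P$ and the RTE can be computed exactly in
$N^{3/2-1/994+o(1)}=O(N^{1.499})$ operations.
\end{theorem}

The exponent $1/15$ in Ref.~\cite{BG} relies on bounds for matrix multiplication
obtained in 2026. The same theorem also holds with the exponent $1/1536$, using only
Coppersmith's classical bound. With that version, we take $K=w^{3072}$,
$L=(wK)^2$, $G=h^2L$, and $h=\lceil N^{1/98338}\rceil$. The argument is unchanged and
still gives an exponent below $3/2$.

\section{Hurst exponent}
\label{sec:hurst}

The rescaled range analysis of Ref.~\cite{pynamicalsys} divides each component
$x_1,\ldots,x_N$ of the trajectory into $\lfloor N/\ell\rfloor$ windows, for every
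length $2\leq\ell\leq N/2$. Scanning all the windows takes order $N^2$ operations,
although there are only $O(N\log N)$ of them. The observation we need is that the
range of a window is a query to the convex hull of a subpath, a standard problem in
computational geometry~\cite{Guibas}.

Let $Y_t=x_1+\cdots+x_t$. The mean $\mu$ and the standard deviation of the window
$a<t\leq b$ follow in $O(1)$ operations from $Y$ and from the partial sums of the
squares. The cumulative deviation at time $t$ is $Y_t-Y_a-\mu(t-a)$, so its range is
\begin{equation}
\label{eq:range}
\max_{a<t\leq b}(Y_t-\mu t)-\min_{a<t\leq b}(Y_t-\mu t).
\end{equation}
Let $w$ be a power of two, and consider all lengths $w\leq\ell<2w$ together. They
give at most $N$ windows. Each window contains a multiple $m$ of $w$, and we split it
at the first such $m$. We sort the right parts by $m$ and by their right end $b$.

For each $m$, we scan at most $2w$ points $(t,Y_t)$ to the right of $m$, starting at
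$m$, and keep their upper convex hull on a stack~\cite{Andrew}. Each point is pushed
and popped at most once. When the scan reaches the end $b$ of a window, the stack
holds the upper hull for $m\leq t\leq b$. The slopes of its edges decrease, so a
binary search finds the maximum of $Y_t-\mu t$ in $O(\log N)$ operations. A scan to
the left treats the left parts, and lower hulls give the minima in
Eq.~\eqref{eq:range}. For each $w$, the scans cost $O(N)$, and the sorting and
searching cost $O(N\log N)$. There are $O(\log N)$ values of $w$, which proves our
last result.

\begin{theorem}
\label{thm:hurst}
The mean rescaled ranges for all lengths $2\leq\ell\leq N/2$, and hence their least
squares Hurst exponent, can be computed in $O(N\log^2N)$ operations with $O(N)$
memory.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

We have shown that the two quadratic chaotic indicators of \texttt{pynamicalsys} can
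be computed exactly at a subquadratic cost. For the RTE with the supremum norm, the
exponent is $2-1/(\lfloor d/2\rfloor+1)$, and a smaller combinatorial exponent in any
dimension $d\geq2$ would give faster combinatorial clique detection. In the plane,
three-wise matrix products lower the exponent to $1.499$. The Hurst exponent can be
computed in almost linear time.

Some limitations should be kept in mind. The optimality statement is conditional, and
it concerns worst-case series and high accuracy. It does not exclude faster methods
for a particular dynamical system or for rough estimates. Theorem~\ref{thm:algebraic}
is of asymptotic interest only. We have not treated the Euclidean norm for $d\geq2$,
the Manhattan norm for $d\geq3$, or rounding errors. We also do not know whether
algebraic methods lower the exponent for $d\geq3$.

The algorithms of Theorems~\ref{thm:tree} and~\ref{thm:hurst} use only arrays and
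linear memory, and they cover the planar maps for which Ref.~\cite{pynamicalsys}
computes these indicators. They are the natural candidates for implementation, both
there and in related packages such as \texttt{pyunicorn}~\cite{pyunicorn} and
\texttt{PyRQA}~\cite{Rawald}. The trajectory length at which they overtake direct
evaluation remains to be measured.

\end{document}
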